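\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}(S^2)}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Factoring knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem that knotoids in $S^2$ factor into primes, uniquely up to the position of the knot factors. The correspondence between knotoids and simple theta-curves is obtained by linearizing a diffeomorphism of $\RR^3$. Uniqueness is then proved by one innermost disk argument involving one kind of sphere.
\end{abstract}

\maketitle

\section{Introduction}

A small knot tied in an open string can be slid to either end of the string. For this reason knots commute with everything in the semigroup of knotoids. Turaev \cite{Tu} proved that the prime knotoids satisfy no other relations. We show here that the same sliding also does most of the work in the proof of his theorem.

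The proof in \cite{Tu} has two parts. First, knotoids are identified with simple theta-curves. This uses a theorem on diffeomorphisms of the solid torus which rests on the work of Cerf and Laudenbach. Then Motohashi's decomposition theorem for theta-curves is quoted (see \cite{Mo} and the references in \cite{Tu}), and a separate lemma compares prime knots with prime theta-curves. The simplest proof of Motohashi's theorem known to us is that of Matveev and Turaev \cite{MT}, which also covers other 3-manifolds. They cut along spheres meeting the graph in $0$, $2$, or $3$ points, study the resulting sequences of theta-curves, labeled knots, and manifolds, and apply a finiteness lemma and the theory of roots from \cite{HM}.

We simplify both parts and use none of these results. For the first part, it is enough to deform a diffeomorphism on the complement of a point of $S^3$, and the formula $f(sx)/s$ does this. For the second part, we use only spheres meeting the graph in three points. When a local knot obstructs the removal of an intersection of two such spheres, we connect it by a tube to each of the two vertices in turn. This gives two new spheres of the same kind, which describe the same factorization. One of them misses the first sphere, and the other meets the second sphere in fewer circles.

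Several ingredients are borrowed. The passage to theta-curves and the use of complexity to bound the number of factors are from \cite{Tu}. Our radial model is a variant of the model in $S^2\times I$ described in \cite{BBHL}. The deformation $f(sx)/s$ is classical, see \cite[\S 6]{Mi}. Comparing two spheres by means of a third one with fewer intersections is the method of mediators of \cite{HM,MT}, and our innermost disk is chosen as in \cite{MT}. What we add is the use of linearization in this setting and the two tubed spheres.

Section~\ref{sec2} contains the definitions and the main statements. Section~\ref{sec3} translates them into three dimensions, and Section~\ref{sec4} completes the proofs.

\section{The semigroup of knotoids}\label{sec2}

\subsection{Conventions}
We work in the smooth category and round corners without mention. Knots are oriented, and $+$ is their connected sum. Besides general position, isotopy extension, and the isotopy uniqueness of embedded disks \cite{Hi}, we use three textbook facts.
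\begin{itemize}
\item A 2-sphere in $S^3$ bounds a ball on each side (Alexander).
\item The genus $g$ of knots is additive under $+$ and vanishes only on the unknot \cite[Chapter 2]{Li}. In particular, all summands of the unknot are trivial.
\item An orientation preserving diffeomorphism of $S^2$ fixing three points is isotopic to the identity relative to these points.
\end{itemize}

\subsection{Knotoids}
We recall the definitions of \cite{Tu}. A \emph{knotoid diagram} is a generically immersed oriented interval in $S^2$ with over/under-crossing data. It runs from its \emph{leg} to its \emph{head}. A \emph{knotoid} is a class of diagrams modulo isotopy and Reidemeister moves away from the endpoints. To multiply two diagrams, delete small disks around the head of the first and the leg of the second, and glue what remains, matching the strands and the orientations. Knotoids then form a semigroup $\KK$, whose unit $1$ is the \emph{trivial} knotoid with no crossings. A knotoid is \emph{prime} if it is non-trivial and is not a product of two non-trivial knotoids.

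A \emph{shortcut} for a diagram is a generic embedded arc in $S^2$ joining the endpoints. Closing a diagram of $k$ by a shortcut running underneath gives a knot $k_-$. Deleting a small arc from a diagram of a knot $\kappa$ gives a knotoid $\kappa^\bullet$; such knotoids are also called \emph{knots}. The \emph{complexity} $c(k)$ is the least number of interior points in which a shortcut meets a diagram of $k$. The definitions give
$$(ab)_-=a_-+b_-,\qquad (\kappa+\lambda)^\bullet=\kappa^\bullet\lambda^\bullet,\qquad (\kappa^\bullet)_-=\kappa ,$$
and they show that $c(k)=0$ if and only if $k$ is a knot, in which case $k=(k_-)^\bullet$.

\subsection{Prime decompositions}
Our main goal is the following theorem \cite[Theorem 4.2]{Tu}. The trivial knotoid counts as the empty product.

\begin{theor}\label{main}
Every knotoid in $S^2$ is a product of prime knotoids. Any two such expansions are related by a sequence of transpositions $p\,\kappa^\bullet\leftrightarrow\kappa^\bullet p$ of adjacent factors, where $p$ is a prime knotoid and $\kappa$ is a prime knot.
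\end{theor}

On the way we prove Theorems 4.3 and 4.1 of \cite{Tu}, which we state together.

\begin{theor}\label{add}
For all $a,b\in\KK$, we have $c(ab)=c(a)+c(b)$. A knot $\kappa$ is prime if and only if the knotoid $\kappa^\bullet$ is prime.
\end{theor}

\section{Knotoids in three dimensions}\label{sec3}

\subsection{Theta-curves}
A \emph{theta-curve} is a graph $\theta\subset S^3$ with vertices $v_0,v_1$ and edges $e_-,e_0,e_+$ running from $v_0$ to $v_1$. We smooth it so that $S=e_-\cup e_+$ is a smooth circle and $e_0$ is a smooth arc not tangent to $S$ at the vertices. It is \emph{simple} if $S$ is unknotted. Diffeomorphisms and isotopies of theta-curves are ambient, and preserve the labels and the orientation of $S^3$. Let $\Theta^s$ be the set of isotopy classes of simple theta-curves.

A \emph{tripod} is a pair diffeomorphic to a round 3-ball containing a diameter and a perpendicular radius. Each vertex of a theta-curve has a tripod neighborhood, unique up to isotopy. The \emph{vertex product} $\theta_1\theta_2$ is formed by removing such neighborhoods of $v_1\in\theta_1$ and $v_0\in\theta_2$ and gluing the remaining balls, matching labels and orientations \cite{Wo}. The gluing map of the spheres with three marked points is unique up to isotopy, so the product is well defined up to diffeomorphism.

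\subsection{Bows}\label{bows}
Write $S^3=\RR^3\cup\{\infty\}$. Let $S^2$ be the unit sphere and $L$ the vertical axis. A \emph{bow} is an embedded arc $\beta\subset\RR^3$ which starts on $L$ below $0$, ends on $L$ above $0$, is not tangent to $L$ at these points, and has no other points on $L$. It defines a simple theta-curve $\theta_\beta$ with
$$e_0=\beta,\qquad S=L\cup\{\infty\},\qquad 0\in e_-,\qquad \infty\in e_+ .$$

Project a generic bow radially to $S^2$, and at each crossing let the branch farther from $0$ be the overpass. The result is a knotoid diagram running from the south pole to the north pole. Every such diagram comes from a bow, unique up to isotopy through bows.

\emph{Isotopy classes of bows correspond bijectively to knotoids.} This is the usual Reidemeister argument, and only the endpoints need comment. During an isotopy of bows, the projection remains an immersion near the ends, and no interior point projects to a pole. By compactness, no crossings occur in some fixed neighborhoods of the poles. So a generic isotopy produces only Reidemeister moves away from the endpoints. Conversely, isotopies and moves of diagrams lift to bows as long as the endpoints stay at the poles. This can be arranged by applying a family of M\"obius transformations, since those fixing both poles form a connected group.

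An isotopy of bows extends to an ambient isotopy preserving $L$. We therefore obtain a map
$$t:\KK\to\Theta^s$$
sending the knotoid of $\beta$ to the class of $\theta_\beta$. The edge $e_-$ passes under the diagram and $e_+$ passes over it, so this is the map $t$ of \cite{Tu}. Note that $t(\kappa^\bullet)$ is the planar theta-curve with $\kappa$ tied in $e_0$.

\begin{lemma}\label{lin}
If $\theta_\beta$ and $\theta_{\beta'}$ are diffeomorphic, then $\beta$ and $\beta'$ are isotopic through bows.
\end{lemma}

\begin{proof}
Let $f:S^3\to S^3$ carry $\theta_\beta$ to $\theta_{\beta'}$. Sliding the interiors of $e_-$ and $e_+$ along themselves, we arrange that $f(0)=0$ and $f(\infty)=\infty$. Now $f$ is an orientation preserving diffeomorphism of $\RR^3$ which preserves each half of $L-\{0\}$. So is every member of the smooth family
$$f_s(x)=f(sx)/s\quad (0<s\le 1),\qquad f_0=d_0f .$$
The linear maps with these properties form a connected group: they are block triangular, with diagonal blocks in $GL_2^+(\RR)$ and $\RR_{>0}$. Hence the identity is joined to $f_0$, and then to $f_1=f$, through diffeomorphisms preserving both halves of $L$. Applying them to $\beta$ gives the required isotopy.
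\end{proof}

We can now recover \cite[Theorem 6.2]{Tu}.

\begin{theor}\label{iso}
Diffeomorphic simple theta-curves are isotopic, and $t:\KK\to\Theta^s$ is an isomorphism of semigroups.
\end{theor}

\begin{proof}
Let $\theta$ be simple, and let $D$ be a disk bounded by $S$. Fix a half-plane $P$ bounded by $L$. An ambient isotopy takes $D$ to the disk $P\cup\{\infty\}$, the vertices $v_0,v_1$ to the south and north poles, and $e_-$ to the segment between them. It takes $e_0$ to a bow. Thus $t$ is onto. Lemma~\ref{lin} now gives both the first claim and the injectivity of $t$.

Draw a product diagram for $ab$ with the part coming from $a$ in the southern hemisphere and the part coming from $b$ in the northern one. The horizontal plane through $0$, together with $\infty$, cuts $t(ab)$ into two pieces. Replacing the upper piece by a tripod amounts to replacing the northern part of the diagram by an arc of a meridian, and gives $t(a)$. Likewise, replacing the lower piece gives $t(b)$. Hence $t(ab)=t(a)t(b)$.
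\end{proof}

\subsection{Splitting spheres}\label{split}
Let $\theta$ represent $t(k)$. A \emph{splitting sphere} is a sphere $F\subset S^3$ meeting each edge of $\theta$ transversely in one interior point. It bounds balls $X_0\ni v_0$ and $X_1\ni v_1$. Replacing $X_1$, respectively $X_0$, by a tripod gives theta-curves $\theta_1$, $\theta_2$ whose product is $\theta$. Both are simple, because the unknot $S$ has only trivial summands. By Theorem~\ref{iso} they represent knotoids $a,b$ with $ab=k$. We call $(a,b)$ the \emph{type} of $F$. Conversely, if $ab=k$, then $\theta$ is diffeomorphic to $t(a)t(b)$ and so has a splitting sphere of type $(a,b)$.

We need two observations.

\smallskip
(A) \emph{Two disjoint splitting spheres, taken in the order in which they meet $e_0$, have types $(x,yz)$ and $(xy,z)$ for some knotoids $x,y,z$.}

Indeed, both spheres separate $v_0$ from $v_1$, so they cut $S^3$ into three consecutive regions. Capping these regions with tripods gives $x,y,z$.

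\smallskip
(B) \emph{Let a ball $B$ meet $\theta$ in one properly embedded arc, lying in the interior of $e_0$ and having knot type $\kappa$. For $i=0,1$, enlarge $B$ by a thin neighborhood of the part of $e_0$ between $B$ and $v_i$, including $v_i$. Let $H_i$ be the boundary of the enlarged ball. Then $H_0$ and $H_1$ are splitting spheres of types $(\kappa^\bullet,k')$ and $(k',\kappa^\bullet)$, with the same $k'$.}

Indeed, replace the arc in $B$ by an unknotted one, and let $k'$ be the knotoid of the resulting theta-curve $\theta'$. Either enlarged ball is a tripod in $\theta'$. In $\theta$ it is this tripod with $\kappa$ tied in the $0$-labeled edge. So its exterior contributes $k'$ and its interior contributes $\kappa^\bullet$.

\smallskip
In particular, (B) shows that knots are central in $\KK$.

\section{Proof of Theorems \ref{main} and \ref{add}}\label{sec4}

\subsection{Proof of Theorem \ref{add}}
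Let $\theta$ represent $t(k)$. A \emph{spanning disk} is a disk $D$ bounded by $S$ whose interior meets $e_0$ transversely in a finite number $|D|$ of points. Any shortcut can be moved, along with its diagram, to the meridian $P\cap S^2$. Any spanning disk can be moved, along with $\theta$, to $P\cup\{\infty\}$, as in the proof of Theorem~\ref{iso}. The intersections of a bow with $\Int P$ correspond to those of its diagram with the open meridian. Therefore $c(k)=\min_D|D|$.

Let $k=ab$. Joining shortcuts gives $c(k)\le c(a)+c(b)$. For the opposite inequality, take a splitting sphere $F$ of type $(a,b)$. Among the spanning disks with $|D|=c(k)$ in general position with respect to $F$, choose one for which $D\cap F$ has the fewest components. These components are an arc $\alpha$ joining the two points of $F\cap S$, and possibly some circles.

If there are circles, one of them bounds a disk $E\subset F-\alpha$ with $E\cap D=\partial E$. It also bounds a disk $D'\subset\Int D$. The sphere $E\cup D'$ misses $S$, so it does not separate the vertices, and it meets $e_0$ an even number of times. As $E$ meets $e_0$ at most once, $D'$ meets $e_0$ at least as often as $E$ does. Replace $D'$ by $E$ and push the latter off $F$. This reduces the number of components without increasing $|D|$, a contradiction.

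Thus $D\cap F=\alpha$. The two halves of $D$ extend across the added tripods to spanning disks for $t(a)$ and $t(b)$, with no new intersections with $e_0$. Hence $c(k)\geq c(a)+c(b)$.

It follows that the factors of a knot have complexity $0$ and so are knots. The factorizations of $\kappa^\bullet$ therefore correspond exactly to the expansions of $\kappa$ as a sum of two knots. This gives the second claim. \qed

\subsection{Proof of Theorem \ref{main}: existence}
Set
$$\ell(k)=c(k)+g(k_-).$$
Then $\ell(ab)=\ell(a)+\ell(b)$. If $\ell(k)=0$, then $k=(k_-)^\bullet=1$. So a product with a non-trivial factor is non-trivial, and if $a,b\neq1$, then both $\ell(a)$ and $\ell(b)$ are smaller than $\ell(ab)$. Prime expansions now exist by induction on $\ell$.

\subsection{Proof of Theorem \ref{main}: uniqueness}
Let $W$ be the semigroup of words in the prime knotoids modulo the transpositions in the theorem. We prove by induction on $\ell(k)$ that all prime expansions of $k$ define the same element $w(k)\in W$. A trivial or prime knotoid has only one expansion, so assume that $k$ is neither.

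By the induction hypothesis, $w(x)$ is defined for $\ell(x)<\ell(k)$, and $w(xy)=w(x)w(y)$ for $\ell(xy)<\ell(k)$. If $x$ is a knot, then $w(x)$ is central, because the prime factors of $x$ are prime knots by Theorem~\ref{add}.

Let $\theta$ represent $t(k)$. Call a splitting sphere $F$ of type $(a,b)$ \emph{essential} if $a,b\ne1$, and in this case put
$$w(F)=w(a)\,w(b).$$
A prime expansion $p_1\cdots p_m$ of $k$ equals $w(F)$ for a sphere $F$ of type $(p_1,\,p_2\cdots p_m)$. It remains to prove that
$$w(F)=w(G)\quad\text{for all essential splitting spheres $F$ and $G$.}$$
We may assume that $F$ and $G$ meet transversely in $n$ circles disjoint from $\theta$, and we use induction on $n$. If $n=0$, then by (A) both sides equal $w(x)w(y)w(z)$. For $n>0$, it suffices to find an essential sphere $F'$ with $w(F')=w(F)$ which meets $G$ in fewer than $n$ circles.

At least two of the regions into which the circles cut $G$ are disks, and $G$ meets $\theta$ in three points. So one of these disks, $E$, meets $\theta$ at most once. Let $F$ have type $(a,b)$ and bound the balls $X_0\ni v_0$ and $X_1\ni v_1$. We assume that $E\subset X_0$; the other case is obtained by exchanging the vertices and reading products backwards.

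The disk $E$ cuts $X_0$ into two balls. Let $B$ be the one not containing $v_0$. Then $\partial B=E\cup E'$ for a disk $E'\subset F$. Since $B$ contains no vertex, each edge meets $\partial B$ an even number of times. Each edge meets $E'$ at most once, and the whole graph meets $E$ at most once. Hence $B\cap\theta$ is either empty or a single arc joining $E$ to $E'$.

\smallskip
\emph{Case 1: $B\cap\theta$ is empty or is an unknotted arc in $B$.} Push $E'$ across $B$ and slightly beyond $E$ by an isotopy preserving $\theta$. This turns $F$ into a sphere $F'$ of the same type. The circle $\partial E$ disappears from the intersection with $G$, and no new circles appear.

\smallskip
\emph{Case 2: $B\cap\theta$ is an arc of non-trivial knot type $\kappa$.} The unknot $S$ has no such summand, so the arc lies in $e_0$. On its way from $v_0$ to $v_1$, the edge $e_0$ enters $B$ through $E$ and leaves it through $E'$.

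Shrink $B$ slightly to a ball $B^\circ\subset\Int B$. The circles of $\partial B^\circ\cap G$ are parallel copies of those of $\Int E'\cap G$, so there are fewer than $n$ of them. Apply (B) to $B^\circ$, obtaining spheres $H_0$ and $H_1$ of types $(\kappa^\bullet,k')$ and $(k',\kappa^\bullet)$.

The sphere $H_0$ lies in $\Int X_0$ and so misses $F$. By (A), we have $k'=yb$ for some $y$, whence $k'\neq1$. Thus $H_0$ and $H_1$ are essential. By the case $n=0$ and the centrality of $w(\kappa^\bullet)$,
$$w(F)=w(H_0)=w(\kappa^\bullet)\,w(k')=w(k')\,w(\kappa^\bullet)=w(H_1).$$
Finally, the only point of $G\cap e_0$ lies on $E$, which comes before $B^\circ$ on $e_0$. Therefore the thin tube from $B^\circ$ to $v_1$ misses $G$, and $H_1\cap G=\partial B^\circ\cap G$ has fewer than $n$ circles. Take $F'=H_1$. \qed

\subsection{Remarks}
1. Since knots are central, Theorem~\ref{main} says that the natural map $W\to\KK$ is an isomorphism. Thus $\KK$ is the direct product of the free commutative semigroup on the prime knots and the free semigroup on the remaining prime knotoids (both with unit). This includes Schubert's unique factorization of knots \cite{Sc}, which was not used above.

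2. The surgery in the proof of Theorem~\ref{add} is that of \cite[Lemma 1]{MT}, supplemented by a parity count. The innermost disk is taken on the sphere, where it contains at most one point of $e_0$. In \cite{Tu} it is taken on the spanning disk; see also Linov \cite{Ln}, who refines that argument to signed complexities and treats knot factors separately.

\end{document}
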